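# Model-complete cores of stable structures and of valued structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky proved that every ω-categorical structure is homomorphically equivalent to a unique model-complete core, which is again ω-categorical. We determine exactly which cores arise from structures interpretable in equality: up to interdefinability, they are the ω-stable reducts of finitely homogeneous structures. This proves a conjecture of Bodirsky, Bodor and Marimon. The main tool is an extension theorem for indiscernible arrays in arbitrary stable theories, which also gives every structure interpretable in $(\mathbb Q;<)$ a unique *stable core*. We further show that cores do not preserve finite homogenizability, answering a question of Bodirsky. Finally, we extend the core theorem to all valued structures with an oligomorphic automorphism group.

## 1. Introduction

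Unless stated otherwise, structures are nonempty, countable and relational, with countable signatures. Finite structures count as ω-categorical. *Reduct* means first-order reduct, and interpretations have no parameters. We write $A\to B$ if there is a homomorphism from $A$ to $B$, and $A\leftrightarrow B$ if there are homomorphisms both ways.

An ω-categorical structure is a *model-complete core* if every endomorphism agrees on each finite set with an automorphism.

**Theorem 0** (Bodirsky [2]). *Every ω-categorical structure $\Gamma$ is homomorphically equivalent to an ω-categorical model-complete core $\Gamma^c$, which is unique up to isomorphism.*

### Best previous results

The hypothesis of Theorem 0 was weakened, for relational structures, in [1, 5, 16]. Later work sharpens the conclusion by asking which structures occur as $\Gamma^c$ when $\Gamma$ ranges over a given class.

A structure is *finitely homogeneous* if it is homogeneous in a finite signature, and *finitely homogenizable* if it is interdefinable with such a structure. *Lachlan's class* $\mathcal L$ consists of the ω-stable reducts of finitely homogeneous structures.

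Mottet and Pinsker [15] proved that reducts of finitely bounded homogeneous Ramsey structures are closed under taking model-complete cores. They asked whether this remains true without "Ramsey".

Bodirsky, Bodor and Marimon [4] proved that cores preserve stability, ω-stability, NIP and many other properties, but not interpretability in $(\mathbb N;=)$. Their work, together with [15], gives the following upper bound.

**Fact 1** ([4]). *If $\Gamma$ is interpretable in $(\mathbb N;=)$, then $\Gamma^c\in\mathcal L$.*

They conjectured that the bound is exact: every member of $\mathcal L$ is interdefinable with the model-complete core of a structure interpretable in $(\mathbb N;=)$. As evidence they proved the weaker statement, conjectured by Walsberg, that members of $\mathcal L$ are trace definable in $(\mathbb N;=)$. They also list as open whether cores preserve finite homogenizability ([4, Question 1.1], originally Question (5) in [3]).

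### New results

**Theorem A.** *For an ω-categorical structure $\Gamma$, the following are equivalent.*

1. *$\Gamma$ is homomorphically equivalent to a structure interpretable in $(\mathbb N;=)$.*
2. *$\Gamma^c\in\mathcal L$.*
3. *$\Gamma^c$ is stable, and $\Gamma$ is homomorphically equivalent to a reduct of a finitely homogeneous structure.*

*In particular, the conjecture of Bodirsky, Bodor and Marimon is true.*

We deduce this from an existence and uniqueness theorem that also applies when $\Gamma^c$ is unstable.

**Theorem B.** *Let $\Gamma$ be homomorphically equivalent to a structure interpretable in $(\mathbb Q;<)$.*

1. *There is a structure $E$, interpretable in $(\mathbb N;=)$, with $\Gamma\to E$ and the following property. If $S$ is a stable structure of any cardinality and $\Gamma\to S$, then $E$ maps homomorphically to an elementary extension of $S$.*
2. *There is a stable ω-categorical model-complete core $\Gamma^{st}$, unique up to isomorphism, such that for all stable ω-categorical $S$,*
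$$\Gamma\to S\iff\Gamma^{st}\to S.$$
3. *If $\Gamma^c$ is stable, then $\Gamma\leftrightarrow E$ and $\Gamma^{st}\cong\Gamma^c$.*

For example, the stable core of $(\mathbb Q;<)$ is $(\mathbb Q;\neq)$.

**Theorem C.** *There is a finitely homogenizable structure whose model-complete core is not finitely homogenizable.*

The last result generalizes Theorem 0 from relations to cost functions. The definitions are in Section 6. Theorem 0 is the case of costs in $\{0,\infty\}$, and is used in the proof. For finite domains, cores of valued structures are known [12, 19].

**Theorem D.** *Every oligomorphic valued structure is fractionally homomorphically equivalent to an oligomorphic valued model-complete core, which is unique up to isomorphism.*

We do not settle the question of Mottet and Pinsker in general. Section 4 gives a positive answer when the core is stable.

## 2. Extending indiscernible arrays

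Let $T$ be a complete stable theory with monster model $\mathfrak U$. Tuples may be infinite, and $a\equiv b$ means that $a$ and $b$ have the same type. We write $a\perp_C b$ for forking independence. We use its standard properties [17, Chapter 1]: invariance, symmetry, monotonicity, base monotonicity, transitivity and extension. We also use the following.

**(FS)** *If $C\subseteq B$ and $\operatorname{tp}(a/B)$ is finitely satisfiable in $C$, then $a\perp_C B$ and $\operatorname{tp}(a/C)$ is stationary.*

Indeed, the type has a global extension finitely satisfiable in $C$. That extension is $C$-invariant and does not fork over $C$. All global nonforking extensions of $\operatorname{tp}(a/C)$ are conjugate over $C$, so there is only one.

A *word* is a finite sequence of distinct rationals, in any order. Write $v\le w$ if $v$ is a subsequence of $w$. Fix $d\ge1$. For a family $b$ indexed by words of length $d$ and a word $w=(q_1,\dots,q_n)$, put
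$$b[w]=\big(b_{(q_{i_1},\dots,q_{i_d})}\big)_{1\le i_1<\dots<i_d\le n}.$$

An *array* is a family $c$ of finite tuples of a fixed length, indexed by the **increasing** words of length $d$. It is *indiscernible* if $c[w]\equiv c[w']$ for all increasing words $w,w'$ of equal length.

**Theorem 2.1.** *Let $c$ be an indiscernible array in $\mathfrak U$. There is a family $b$ in $\mathfrak U$, indexed by all words of length $d$, such that*
$$b[w]\equiv c[(1,\dots,n)]$$
*for every $n$ and every word $w$ of length $n$.*

For $d=1$ this says that indiscernible sequences are indiscernible sets, so the theorem fails in every unstable theory. It is a model-theoretic analogue of Kallenberg's extension theorem for spreadable random arrays [11].

The proof replaces each letter by an infinite block. This turns the required types into an independent system, which can then be realized one word at a time.

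### Blocks

For a word $w=(q_1,\dots,q_n)$ let
$$L(w)=\{*,q_1,\dots,q_n\}\times\mathbb N.$$
Order $L(w)$ lexicographically, with the *blocks* $\{q\}\times\mathbb N$ in the displayed order. Let $X(w)$ be the set of strictly increasing $d$-tuples in $L(w)$, and let $X=\bigcup_wX(w)$.

For $t\in X$, let $\operatorname{supp}(t)$ be the word listing the blocks other than $*$ that $t$ visits, in order of appearance. Then
$$t\in X(w)\iff\operatorname{supp}(t)\le w.$$

Take a tuple of variables $x_t$ for each $t\in X$, and group these by support:
$$y_v=(x_t:\operatorname{supp}(t)=v).$$
This tuple is empty if $v$ has more than $d$ letters. For a set $I$ of words write $y_I=(y_v)_{v\in I}$. The notations $y_{\le w}$ and $y_{<w}$ have the obvious meaning, and we use the same notation for tuples of elements.

Choose an order embedding $\lambda:L(w)\to\mathbb Q$ and define
$$p_w(y_{\le w})=\operatorname{tp}\big((c_{\lambda(t)})_{t\in X(w)}\big).$$
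By indiscernibility, $p_w$ does not depend on $\lambda$. Hence $p_v\subseteq p_w$ whenever $v\le w$.

It suffices to realize all the types $p_w$ simultaneously. We can then take $b_{(q_1,\dots,q_d)}$ to be the value of $x_t$ for $t=((q_1,0),\dots,(q_d,0))$.

### Finite satisfiability

Fix a word $w$. For distinct $u,v\le w$, write $u\prec v$ if the last letter of $w$ that occurs in exactly one of $u,v$ occurs in $v$. This is a linear order on the subwords of $w$, and it extends $<$.

**Lemma 2.2.** *Let $e_{\le w}$ realize $p_w$, and let $v\le w$ be nonempty. Then $\operatorname{tp}(e_{\prec v}/e_{\le v})$ is finitely satisfiable in the set of entries of $e_{<v}$.*

*Proof.* Rename $*$ as $0$ and the letters of $w$ as $1,\dots,n$, in order. Regard subwords as subsets of $\{1,\dots,n\}$. Write $e(t)$ for the value of $x_t$.

A formula in the type has variables indexed by a finite set $F\subseteq\bigcup_{u\prec v}X(u)$, and parameters indexed by a finite set $G\subseteq X(v)$. Let $H\subseteq L(w)$ be the finite set of points occurring in members of $F\cup G$.

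Define $\rho:H\to L(v)$ as follows. Fix every point of $H\cap L(v)$. Move each point in a block $i\notin v\cup\{0\}$ into the nearest preceding block of $v\cup\{0\}$. Place the moved points above all points of $H$ already in that block, and keep their relative order. This is possible because blocks have no last element. The map $\rho$ is strictly increasing and fixes the members of $G$. By indiscernibility,
$$\big((e(\rho t))_{t\in F},(e(t))_{t\in G}\big)\equiv\big((e(t))_{t\in F},(e(t))_{t\in G}\big).$$

It remains to check that $\operatorname{supp}(\rho t)<v$ for $t\in F$. Choose $u\prec v$ with $t\in X(u)$, and let $s=\max(u\mathbin\triangle v)$. Then $s\in v\setminus u$.

A point of $t$ sent to block $s$ must come from block $s$ itself, or from a block $i>s$ with $i\notin v$. The first is impossible because $s\notin u$. The second gives $i\in u\setminus v$, contrary to the maximality of $s$. So $\rho t$ avoids block $s$, as required. ∎

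### Independent systems

Enumerate all words as $w_0,w_1,\dots$, so that each word comes after its finitely many proper subwords. A *down-set* is a set of words closed under taking subwords. The next lemma is a form of Shelah's symmetry lemma for independent systems [18, XII.2].

**Lemma 2.3.** *Suppose that tuples $a_{w_0},\dots,a_{w_{N-1}}$ satisfy*
$$a_{w_i}\perp_{a_{<w_i}}(a_{w_j})_{j<i}\tag{1}$$
*for all $i<N$. Then $a_I\perp_{a_{I\cap J}}a_J$ for all down-sets $I,J\subseteq\{w_0,\dots,w_{N-1}\}$.*

*Proof.* Use induction on $N$, the case $N=0$ being trivial. Put $w=w_{N-1}$, $I'=I\setminus\{w\}$ and $J'=J\setminus\{w\}$. These are down-sets, so
$$a_{I'}\perp_{a_{I'\cap J'}}a_{J'}.$$
If $w\notin I\cup J$, we are done. Otherwise assume, by symmetry, that $w\in I$.

The set $I'$ contains all proper subwords of $w$, so (1) gives $a_w\perp_{a_{I'}}a_{J'}$. Transitivity yields $a_I\perp_{a_{I'\cap J'}}a_{J'}$. If $w\notin J$, this is the claim. If $w\in J$, base monotonicity lets us add $a_w$ to the base, and the claim follows. ∎

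### Proof of Theorem 2.1

We choose $a_{w_0},a_{w_1},\dots$ so that (1) holds and $a_{\le w_i}$ realizes $p_{w_i}$ for every $i$. Suppose that this has been done for all words before $w$. Let $e_{\le w}$ realize $p_w$.

**Claim.** $a_{<w}\equiv e_{<w}$.

Since $w$ is its own $\prec$-largest subword, it suffices to prove $a_{\preceq v}\equiv e_{\preceq v}$ for all $v<w$. We use induction along $\prec$.

Both $a_{\le v}$ and $e_{\le v}$ realize $p_v$. This settles the case where $v$ is empty. For nonempty $v$, choose an automorphism $\alpha$ of $\mathfrak U$ sending $e_{\le v}$ to $a_{\le v}$.

By induction, $a_{\prec v}\equiv\alpha(e_{\prec v})$. These two tuples contain $a_{<v}$ in the same positions, so they have the same type over $a_{<v}$. By Lemma 2.2 and (FS), that type is stationary, and
$$\alpha(e_{\prec v})\perp_{a_{<v}}a_{\le v}.$$
The sets $\{u\le w:u\prec v\}$ and $\{u:u\le v\}$ are down-sets of words already treated. Their intersection is $\{u:u<v\}$. Hence Lemma 2.3 gives
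$$a_{\prec v}\perp_{a_{<v}}a_{\le v}.$$
By stationarity, $a_{\prec v}$ and $\alpha(e_{\prec v})$ have the same type over $a_{\le v}$. Thus $a_{\preceq v}\equiv e_{\preceq v}$, which proves the claim.

By the claim, there is a tuple $a'$ such that $(a_{<w},a')$ realizes $p_w$. By extension, choose $a_w$ realizing $\operatorname{tp}(a'/a_{<w})$ and independent over $a_{<w}$ from all previously chosen tuples. This completes the construction. ∎

## 3. Proof of Theorem B

We may assume that $\Gamma$ itself is interpretable in $(\mathbb Q;<)$, by a surjection $\pi:P\to\Gamma$ with $P\subseteq\mathbb Q^d$. Let $W$ be the set of words of length $d$, and $W_<$ the set of increasing ones. Write $[m]=\{1,\dots,m\}$.

The set $P$ is a finite union of orbits $P_1,\dots,P_m$ of $\operatorname{Aut}(\mathbb Q;<)$. Each $P_j$ is the image of $W_<$ under a map that selects, repeats and rearranges coordinates. Composing these maps with $\pi$ gives a surjection $[m]\times W_<\to\Gamma$.

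Let $A$ be the structure on $[m]\times W_<$ obtained by pulling back the relations of $\Gamma$. The surjection and any section of it are homomorphisms, so $A\leftrightarrow\Gamma$. The relations of $A$ are invariant under $\operatorname{Aut}(\mathbb Q;<)$.

Define $E$ on $[m]\times W$ by
$$R^E=\bigcup_{g\in\operatorname{Sym}(\mathbb Q)}g(R^A),$$
where $g$ acts on words letter by letter and fixes the coordinate in $[m]$. Inclusion is a homomorphism $A\to E$.

The structure $E$ is interpretable in $(\mathbb Q;=)\cong(\mathbb N;=)$. Indeed, the coordinate in $[m]$ can be coded by the equality pattern of some extra coordinates, and relations invariant under $\operatorname{Sym}(\mathbb Q)$ are definable from equality.

**Part 1.** Let $h:A\to S$ be a homomorphism with $S$ stable, and let $\mathfrak U\succeq S$ be a monster model. Consider the array
$$c^0_u=(h(1,u),\dots,h(m,u)),\qquad u\in W_<.$$
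By Ramsey's theorem and compactness, there is an indiscernible array $c$ in $\mathfrak U$ with the following property: any formula that holds of $c^0[w]$ for all increasing $w$ of length $n$ also holds of $c[(1,\dots,n)]$. The relations of $A$ are invariant under $\operatorname{Aut}(\mathbb Q;<)$. Therefore the map sending $(j,u)$ to the $j$-th entry of $c_u$ is again a homomorphism $A\to\mathfrak U$.

Take $b$ from Theorem 2.1, and let $h'(j,u)$ be the $j$-th entry of $b_u$, for $u\in W$. Consider a tuple $g(\bar a)\in R^E$ with $\bar a\in R^A$. Let $w$ list the rationals occurring in $\bar a$ in increasing order. Then $b[g(w)]\equiv c[w]$, so $h'(g(\bar a))$ satisfies $R$. Thus $h':E\to\mathfrak U$ is a homomorphism.

**Part 2.** If $S$ is also ω-categorical, then the image of $h'$ lies in a countable elementary substructure of $\mathfrak U$, which is isomorphic to $S$. So for stable ω-categorical $S$,
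$$\Gamma\to S\iff E\to S.\tag{2}$$
Put $\Gamma^{st}=E^c$. It is stable by Fact 1, and has the required property by (2).

If $C$ and $C'$ both qualify, then taking $S=C$ gives $\Gamma\to C$, and hence $C'\to C$. By symmetry $C\leftrightarrow C'$, so $C\cong C'$ by Theorem 0.

**Part 3.** Taking $S=\Gamma^c$ in (2) gives $\Gamma\to E\to\Gamma^c\to\Gamma$. Hence $\Gamma\leftrightarrow E$ and $E^c\cong\Gamma^c$. ∎

## 4. Proof of Theorem A

We use Lachlan's interpretation theorem [13] in two forms.

**Fact 2.**

(a) *Every member of $\mathcal L$ is interpretable in $(\mathbb Q;<)$.*

(b) *If an ω-categorical ω-stable structure interprets no infinite vector space over a finite field, even with parameters, then it is interpretable in $(\mathbb Q;<)$.*

Form (a) is also stated in [4]. Form (b) combines Lachlan's theorem on structures coordinatized by indiscernible sets with the classification of strictly minimal sets by Zilber and by Cherlin, Harrington and Lachlan [9]. The conjecture needs only (a).

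**Equivalence of 1 and 2.** Fact 1 gives $1\Rightarrow2$. If 2 holds, then $\Gamma^c$ is stable, and it is interpretable in $(\mathbb Q;<)$ by Fact 2(a). Theorem B(3) gives 1.

**The conjecture.** Let $C\in\mathcal L$, and let $C^+$ be its expansion by all definable relations. Then $C^+$ is a model-complete core, belongs to $\mathcal L$, and is interdefinable with $C$. By $2\Rightarrow1$, it is the model-complete core of a structure interpretable in $(\mathbb N;=)$.

**Condition 3.** The implication $2\Rightarrow3$ is immediate. The implication $3\Rightarrow1$ follows from Theorem B(3) and the next lemma. Its second step adapts Macpherson's theorem that finitely homogeneous structures interpret no infinite group [14], using a colouring argument in the style of [8].

**Lemma 4.1.** *Let $\Gamma$ be a reduct of a finitely homogeneous structure $A$. If $C=\Gamma^c$ is stable, then $C$ is interpretable in $(\mathbb Q;<)$.*

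*Proof.* Let $k\ge2$ bound the arities of $A$. Fix homomorphisms $\iota:C\to\Gamma$ and $\pi:\Gamma\to C$. Suppose that $\alpha\iota(c)=\iota(c')$ for tuples $c,c'$ and some $\alpha\in\operatorname{Aut}(A)$. Endomorphisms of $C$ preserve types, so
$$c\equiv\pi\alpha\iota(c)=\pi\iota(c')\equiv c'.$$
By homogeneity of $A$, we obtain:

(†) The atomic type of $\iota(c)$ in $A$ determines the type of $c$ in $C$.

*Step 1: $C$ is ω-stable.* Every type of an indiscernible ω-sequence of elements is realized in $C$. By Ramsey's theorem we may pass to a subsequence in which all increasing $k$-tuples have $\iota$-images of the same atomic type. By (†), this atomic type determines the type of the whole sequence. So there are only finitely many types of such sequences.

In a stable theory, a global type is the average type of a Morley sequence of it. Hence there are only finitely many global 1-types up to conjugacy.

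Nonforking extensions preserve all local ranks, while a forking extension lowers some local rank. So the members of a forking chain have pairwise nonconjugate global nonforking extensions. Thus forking chains of 1-types are finite, and $C$ is superstable. A superstable ω-categorical structure is ω-stable.

*Step 2: $C$ interprets no infinite vector space $V$ over a finite field.* Suppose that it does, with a finite parameter tuple $e$. Choose a representing tuple $\hat v$ for each $v\in V$, and put $n=k+1$. Colour $(v_1,\dots,v_n)\in V^n$ by the atomic type of $\iota(e,\hat v_1,\dots,\hat v_n)$. There are finitely many colours. By (†), the colour determines whether $\sum_jv_j=0$.

Take linearly independent $g_1,\dots,g_N\in V$. For $z\in[n]^N$, form the tuple whose $j$-th coordinate is $\sum_{l:z_l=j}g_l$, and then subtract $\sum_lg_l$ from its first coordinate. All these tuples have sum zero.

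For large $N$, the Hales–Jewett theorem [10] gives a monochromatic combinatorial line. Its tuples $v^1,\dots,v^n$ arise from one tuple $v$ and one vector $\delta\neq0$, where $v^j$ is $v$ with $\delta$ added to coordinate $j$.

An atomic formula involves at most $k<n$ coordinates, so it omits some coordinate $j$. It therefore has the same truth value for $v$ as for $v^j$. Hence $v$ has the colour of the line. But its sum is $-\delta\ne0$, a contradiction.

Fact 2(b) now applies. ∎

This completes the proof of Theorem A. Structures interpretable in $(\mathbb Q;<)$ are reducts of finitely bounded homogeneous Ramsey structures [4, Section 2]. So Lemma 4.1 also answers the question of Mottet and Pinsker positively when the core is stable.

## 5. Proof of Theorem C

The example combines two familiar ideas. Parity constructions, as in [7], prevent homogenizability, and passing from $(\mathbb Q_{\ge0};<)$ to its core removes the endpoint.

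Take the domains
$$\Delta=\mathbb N\times\mathbb N\times\mathbb Z_2\times\mathbb Q_{>0},\qquad\Gamma=\Delta\cup(\mathbb N\times\mathbb N\times\{0\}\times\{0\}).$$
A point $(a,b,i,q)$ has *row* $a$, *column* $b$, *cell* $(a,b)$, *bit* $i$ and *height* $q$. A *fibre* consists of the points with a given cell and bit. Both structures carry the following relations:

- "same row", "same column", and their complements;
- $x<y$, meaning that $x$ and $y$ lie in one fibre and $x$ has smaller height;
- for $\varepsilon\in\mathbb Z_2$, a relation $P_\varepsilon$, which holds of four points if their cells are $(a,b),(a,b'),(a',b'),(a',b)$ with $a\ne a'$ and $b\neq b'$, and their bits sum to $\varepsilon$.

**$\Gamma$ is finitely homogenizable.** The points of height $0$ are exactly the $<$-minimal points. The points of bit $0$ are exactly those whose fibre has a minimum. So $\Gamma$ is interdefinable with the structure carrying "same row", "same column", $<$, "height $0$" and "bit $0$".

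This structure is homogeneous. Given a finite partial isomorphism, first extend the induced maps on rows and columns to permutations. Then extend to an order isomorphism between each pair of corresponding fibres.

**$\Gamma^c\cong\Delta$.** The structure $\Delta$ is a substructure of $\Gamma$, and adding $1$ to all heights embeds $\Gamma$ into $\Delta$. Since $\Delta$ is definable in $\Gamma$, it is ω-categorical.

An endomorphism $e$ of $\Delta$ induces injections $\sigma$ on rows and $\tau$ on columns, and maps each fibre increasingly into a fibre. So
$$e(a,b,i,q)=\big(\sigma a,\ \tau b,\ i+\delta(a,b,i),\ \theta_{abi}(q)\big)$$
with each $\theta_{abi}$ strictly increasing.

Since $e$ preserves $P_0$ and $P_1$, the values of $\delta$ sum to zero around every rectangle, for every choice of the four bits. Changing one bit shows that $\delta$ does not depend on $i$. It follows that
$$\delta(a,b)=\delta(a,0)+\delta(0,b)+\delta(0,0).$$
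So $\delta(a,b)=f(a)+g(b)$ for some $f,g:\mathbb N\to\mathbb Z_2$.

Conversely, every map of this form with $\sigma$, $\tau$ and all $\theta_{abi}$ bijective is an automorphism. Hence $e$ agrees with an automorphism on every finite set.

**$\Delta$ is not finitely homogenizable.** For $n\ge3$, let $x$ list the $2n$ points of bit $0$ and height $1$ in the cells
$$(j,j),\quad(j,\,j+1\bmod n)\qquad(0\le j<n).$$
Obtain $x'$ by changing one bit. Every row and column used occurs twice, so automorphisms preserve the sum of the bits of $x$. Thus $x$ and $x'$ lie in different orbits.

After any one position is deleted, the cells form the edges of a path in the bipartite graph of rows and columns. On a path, any prescribed bit changes have the form $f(a)+g(b)$. So corresponding proper subtuples of $x$ and $x'$ lie in the same orbit.

Therefore $\Delta$ is not interdefinable with a homogeneous structure whose arities are less than $2n$. This holds for every $n\ge3$. ∎

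## 6. Valued structures

We use the framework of [6]. A *valued structure* $\Gamma$ is a countable set with countably many cost functions $R^\Gamma:\Gamma^k\to\mathbb Q\cup\{\infty\}$, where $k$ depends on $R$. It is *oligomorphic* if its group of cost-preserving permutations has finitely many orbits on $n$-tuples for each $n$. Each cost function then takes finitely many values.

A *fractional homomorphism* from $\Gamma$ to $\Delta$ is a random map $f$, given by a Borel probability measure on $\Delta^\Gamma$, such that
$$\mathbb E\,R^\Delta(f(a))\le R^\Gamma(a)\quad\text{for all }R\text{ and }a.$$
Independent fractional homomorphisms compose. Two valued structures are *fractionally homomorphically equivalent* if there are fractional homomorphisms both ways. An oligomorphic valued structure is a *model-complete core* if every fractional endomorphism almost surely maps each tuple into its own orbit.

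### Proof of Theorem D

**Step 1: the candidate core.** For tuples of $\Gamma$, write $a\rightsquigarrow b$ if some fractional endomorphism sends $a$ to $b$ with positive probability. This is a preorder. Let $\Gamma^*$ be the relational structure on the same domain with all the relations
$$U_a=\{b:a\rightsquigarrow b\}.$$
These are invariant under $\operatorname{Aut}(\Gamma)$, so $\Gamma^*$ is ω-categorical.

A map $e$ is an endomorphism of $\Gamma^*$ if and only if $a\rightsquigarrow e(a)$ for all $a$. There are only countably many tuples, so every fractional endomorphism of $\Gamma$ has this property almost surely. Hence
$$a\rightsquigarrow b\iff b=e(a)\text{ for some }e\in\operatorname{End}(\Gamma^*).$$

Let $C^*=(\Gamma^*)^c$, with homomorphisms $\iota:C^*\to\Gamma^*$ and $\pi:\Gamma^*\to C^*$. Write $c\sim c'$ for tuples in one orbit of $\operatorname{Aut}(C^*)$. Since each $\pi e\iota$ is an endomorphism of $C^*$,
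$$\iota(c)\rightsquigarrow b\ \Longrightarrow\ \pi(b)\sim c.\tag{3}$$
Applying $\iota\alpha\pi$ for a suitable $\alpha\in\operatorname{Aut}(C^*)$, we then get $b\rightsquigarrow\iota(c')$ for every $c'\sim c$. So the members of $U_{\iota(c)}$ are mutually reachable, and they include $\iota(c')$ for all $c'\sim c$.

Each cost function $R^\Gamma$ of the appropriate arity is constant on $U_{\iota(c)}$. To see this, choose $b$ in this set of least cost. If that cost is $\infty$, there is nothing to prove. Otherwise, for every fractional endomorphism $f$, the cost of $f(b)$ is almost surely at least that of $b$, and its expectation is at most that of $b$. So the two costs are almost surely equal. Every member of the set is reachable from $b$, and constancy follows.

Define $C$ on the domain of $C^*$ by $R^C(c)=R^\Gamma(\iota(c))$. These costs are invariant under $\operatorname{Aut}(C^*)$, so $C$ is oligomorphic. The map $\iota$ is a fractional homomorphism from $C$ to $\Gamma$.

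**Step 2: a fractional homomorphism from $\Gamma$ to $C$.** Call a tuple *terminal* if it lies in some $U_{\iota(c)}$, that is, if it has the form $e\iota(c)$ with $e\in\operatorname{End}(\Gamma^*)$. Terminal tuples are closed under $\rightsquigarrow$ and under forming tuples from their entries. By Step 1, a terminal tuple $b$ satisfies $R^C(\pi b)=R^\Gamma(b)$.

Every tuple $b$ reaches the terminal tuple $\iota\pi(b)$. Fix $n$. As there are finitely many orbits of $n$-tuples, there is $\varepsilon>0$ such that every $n$-tuple $b$ has a fractional endomorphism $g_b$ making it terminal with probability at least $\varepsilon$.

Fix an $n$-tuple $a$ and a fractional endomorphism $f$, and take the $g_b$ independent of $f$. Conditioning on $f$ shows that $g_{f(a)}\circ f$ is again a fractional endomorphism. The probability that it sends $a$ to a nonterminal tuple is at most $1-\varepsilon$ times the corresponding probability for $f$.

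Enumerate $\Gamma$ as $a_1,a_2,\dots$, with repetitions if it is finite. By iteration, we obtain fractional endomorphisms $f_n$ such that $f_n(a_1,\dots,a_n)$ is terminal with probability at least $1-1/n$. Each $h_n=\pi f_n$ is almost surely a homomorphism $\Gamma^*\to C^*$.

Suppose that $R^\Gamma(a)<\infty$. Then $R^C(h(a))$ is finite for every homomorphism $h:\Gamma^*\to C^*$, because $a\rightsquigarrow\iota h(a)$. Let $\kappa_R$ be the largest difference between finite values of $R^\Gamma$. For all large $n$,
$$\mathbb E\,R^C(h_n(a))\le R^\Gamma(a)+\kappa_R/n.\tag{4}$$

To pass to a limit, choose a representative of each orbit of tuples of $C^*$. Do this by induction on length, so that initial segments of representatives are representatives. For a homomorphism $h:\Gamma^*\to C^*$, define $\hat h$ by letting $\hat h(a_1,\dots,a_m)$ be the representative of $h(a_1,\dots,a_m)$, for every $m$. Then $\hat h$ is a homomorphism giving the same costs as $h$, and $h\mapsto\hat h$ is continuous.

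The homomorphisms with $h=\hat h$ form a closed set in which each $a_m$ has only finitely many possible images. This set is compact and metrizable. So the laws of the $\hat h_n$ have a weakly convergent subsequence. Let $h_\infty$ be a random map with the limit law.

When $R^\Gamma(a)<\infty$, the function $h\mapsto R^C(h(a))$ is finite and continuous on this compact set. So (4) shows that $h_\infty$ is a fractional homomorphism from $\Gamma$ to $C$. It is also almost surely a homomorphism $\Gamma^*\to C^*$.

**Step 3: $C$ is a model-complete core.** Let a fractional endomorphism $f$ of $C$ send $c$ to $c'$ with positive probability. Almost surely $h_\infty\iota(c)\sim c$. So for some $\alpha\in\operatorname{Aut}(C^*)$, we have $\alpha h_\infty\iota(c)=c$ with positive probability.

With $f$ and $h_\infty$ independent, the fractional endomorphism $\iota f\alpha h_\infty$ of $\Gamma$ witnesses $\iota(c)\rightsquigarrow\iota(c')$. By (3), $c\sim\pi\iota(c')\sim c'$. Since $\operatorname{Aut}(C^*)\subseteq\operatorname{Aut}(C)$, this proves that $C$ is a model-complete core.

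**Step 4: uniqueness.** Let $C$ and $D$ be fractionally homomorphically equivalent model-complete cores. Say that a tuple $c$ is *linked* to $d$ if some fractional homomorphism from $C$ to $D$ sends $c$ to $d$ with positive probability. Define links from $D$ to $C$ in the same way.

Suppose that $c$ is linked to $d$, and let $g$ be a fractional homomorphism from $D$ to $C$. As $C$ is a model-complete core, $g(d)$ almost surely lies in the orbit of $c$. Composing $g$ with an automorphism shows that $d$ is linked to $c$. Moreover,
$$R^C(c)=\mathbb E\,R^C(g(d))\le R^D(d),$$
and symmetry gives equality. The same applies to corresponding tuples formed from the entries of $c$ and $d$. Thus $c\mapsto d$ is a cost-preserving partial bijection.

By countable additivity, a link extends to any further element of $C$. By symmetry it also extends to any further element of $D$. The empty tuples are linked, so back-and-forth gives $C\cong D$. ∎
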